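\documentclass[aps,prd,onecolumn,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lag}{{\cal L}}
\newcommand{\X}{{\cal X}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\m}{{\sf m}}
\newcommand{\p}{\partial}
\newcommand{\tJ}{\widetilde J}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The electroweak chiral Lagrangian for a heavy Higgs boson at order $p^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the one-loop matching of the standard model with a heavy Higgs boson onto the electroweak chiral Lagrangian from order $p^4$ to order $p^6$. First we fix the basis. The ten bosonic low-energy constants retained by Nyffeler and Schenk can be reduced to nine by a known operator identity, and no further reduction is possible. In the second and main part of the paper we determine the complete source-independent effective Lagrangian at order $p^6$, including all gauge-boson loops and the full dependence on the weak mixing angle. It consists of nineteen operators of dimension six and of corrections of relative size $M_{W,Z}^2/M_H^2$ to the constants of order $p^4$. These corrections give the leading nonzero values of the custodial-symmetry-breaking constants $a_6$, $a_7$ and $a_9$, and they end the agreement with the ungauged $O(4)$ model found at order $p^4$. The result is expressed through the physical Higgs boson mass. It is checked against Goldstone boson scattering, the static moments of the $W$ boson, and a calculation in the unitary gauge.
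\end{abstract}

\maketitle

\section{Introduction}

If the states responsible for electroweak symmetry breaking are heavy, their effects at low energies are described by the electroweak chiral Lagrangian~\cite{EWChL}. The standard model with a heavy Higgs boson is the reference case in which the constants of this Lagrangian can be calculated. Since the Higgs boson has turned out to be light, this model no longer describes nature. It remains the simplest gauge theory in which a heavy field does not decouple, and the methods now used for the Higgs effective field theory were developed on it.

Nyffeler and Schenk~\cite{NS} examined two questions in this setting. The first was the number of physical constants at order $p^4$ in the bosonic theory. They reduced it from twelve to ten, using the equations of motion of the $SU(2)_L$ gauge fields. Grojean, Skiba and Terning~\cite{GST} later gave three operator identities instead of two, and three operators are removed in modern bases~\cite{BCK}. Operators have since been enumerated at higher orders as well~\cite{Bases}. We add little on this question: we spell out that nine constants remain and that all nine are observable, and we extend the identities to the accuracy needed below.

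The second question was the value of the constants for a heavy Higgs boson. The one-loop result at order $p^4$ was obtained in Refs.~\cite{Matching4} and, with gauge-invariant Green's functions, in Ref.~\cite{NS}. At that order the constants coincide with those of the ungauged linear sigma model~\cite{LSM} wherever they can be compared. It was pointed out in Ref.~\cite{NS} that this should change at order $p^6$, but that order was not calculated.

To our knowledge it has remained open. The closest result is the matching at order $p^6$ for the Abelian Higgs model~\cite{Abelian}. There the leading effective theory is a free vector field, so there are no gauge boson self-couplings and no custodial symmetry to be broken. One-loop terms of order $1/M_H^2$ have recently been derived for a heavy singlet in a decoupling limit~\cite{DSS}, where the doublet stays complete. Recent work on non-decoupling matching includes Refs.~\cite{Tree}; the automated tool described there is restricted to tree level and leading order. Individual amplitudes are known at one loop for any Higgs boson mass~\cite{BGL,WW}, but they fix only a few combinations of the constants.

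The purpose of this paper is to carry out the one-loop matching at order $p^6$ for the full $SU(2)_L\times U(1)_Y$ theory. We combine the one-loop functional of Ref.~\cite{NS} with the expansion by regions~\cite{Regions}, in the form used for functional matching in Refs.~\cite{Functional,DSS}, and with the calculus of operator symbols~\cite{Symbols}. The calculation is manageable because the Higgs field is neutral. Once the light fluctuations are eliminated, the whole result follows from one scalar function of position and momentum.

The paper is organized as follows. Section~\ref{sec:eft} introduces the effective theory, and Sec.~\ref{sec:sm} the fluctuation operator of the standard model. The matching is performed in Sec.~\ref{sec:match}. In Sec.~\ref{sec:ren} the result is expressed through the physical Higgs boson mass and reduced to the nine-constant basis. Section~\ref{sec:sum} contains a summary. The algebraic reductions are given in Appendix~\ref{app:red} and three checks in Appendix~\ref{app:check}.

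\section{Effective Field Theory}
\label{sec:eft}

\subsection{The general effective Lagrangian}

We work in $d$-dimensional Euclidean space and absorb the gauge couplings into the fields. Let ${\cal W}_\mu$ be the isovector of $SU(2)_L$-invariant fields of Ref.~\cite{NS}, which equals the gauge field in the unitary gauge, and let $W_{\mu\nu}$ be its field strength. With $n=(0,0,1)$ we define
\begin{equation}
u_\mu=\tfrac12({\cal W}_\mu-nB_\mu),\qquad
\Gamma_\mu=\tfrac12({\cal W}_\mu+nB_\mu),\qquad
D_\mu=\p_\mu+\Gamma_\mu\times{},\qquad
\cD_\mu=D_\mu+u_\mu\times{} .
\end{equation}
The combinations $V_{\mu\nu},A_{\mu\nu}=\frac12(W_{\mu\nu}\pm nB_{\mu\nu})$ satisfy
\begin{equation}\label{structure}
A_{\mu\nu}=D_\mu u_\nu-D_\nu u_\mu,\qquad
\Omega_{\mu\nu}\equiv[D_\mu,D_\nu]=(V_{\mu\nu}-u_\mu\times u_\nu)\times{},\qquad
D_\mu n=u_\mu\times n .
\end{equation}
We use the abbreviations
\begin{gather}
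S_{\mu\nu}=u_\mu\cdot u_\nu,\quad t_i={\rm tr}\,S^i,\quad N=t_1^2-t_2,\quad
\cV=V_{\mu\nu}\cdot(u_\mu\times u_\nu),\quad
\cA=A_{\mu\nu}\cdot(u_\mu\times u_\nu),\nonumber\\
\zeta_\mu=n\cdot u_\mu,\quad \omega_{\mu\nu}=n\cdot(u_\mu\times u_\nu),\quad
\zeta_{\mu\nu}=\p_\mu\zeta_\nu-\p_\nu\zeta_\mu=A^3_{\mu\nu}-2\omega_{\mu\nu}.
\end{gather}
Squares and dot products imply a sum over all indices. Lagrangians are equated up to total derivatives.

Derivatives, gauge fields and the couplings $g,g'$ count as order $p$. The leading Lagrangian is
\begin{equation}\label{L2}
\lag_2=\frac{v^2}{2}\,t_1+\frac{W_{\mu\nu}^2}{4g^2}+\frac{B_{\mu\nu}^2}{4g'^2}.
\end{equation}
We set $M_W=gv/2$ and $m_B=g'v/2$, so that $M_Z^2=M_W^2+m_B^2$, and introduce the matrices $\m=M_W^2+m_B^2nn^T$ and $\widetilde\m=M_W^2-m_B^2nn^T$. The equations of motion are
\begin{equation}\label{eom}
J_\nu\equiv D_\mu A_{\mu\nu}+u_\mu\times V_{\mu\nu}=R^2\,\m u_\nu,\qquad
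\tJ_\nu\equiv D_\mu V_{\mu\nu}+u_\mu\times A_{\mu\nu}=R^2\,\widetilde\m u_\nu,\qquad
D_\mu(R^2u_\mu)=0,
\end{equation}
with $R=1$ for $\lag_2$. In the standard model the same equations hold with $R$ the radial Higgs field.

\subsubsection{Order $p^4$}

We write $\lag_4=\sum a_iL_i$ in the conventions of Appendix~B of Ref.~\cite{NS}. In the present notation the operators are
\begin{align}
L_0&=-4m_B^2\zeta_\mu^2,& L_1&=-\tfrac12B_{\mu\nu}W^3_{\mu\nu},& L_2&=2B_{\mu\nu}\omega_{\mu\nu},& L_3&=-2(\cV+\cA),\nonumber\\
L_4&=-4t_2,& L_5&=-4t_1^2,& L_6&=-8S_{\mu\nu}\zeta_\mu\zeta_\nu,& L_7&=-8t_1\zeta_\mu^2,\nonumber\\
L_8&=\tfrac14(W^3_{\mu\nu})^2,& L_9&=-2W^3_{\mu\nu}\omega_{\mu\nu},& L_{10}&=-16(\zeta_\mu^2)^2,& L_{15}&=2M_W^2t_1,
\end{align}
together with $L_{16}=\frac12W_{\mu\nu}^2$, $L_{17}=\frac12B_{\mu\nu}^2$ and the parity-odd operator $L_{14}\propto\epsilon_{\mu\nu\rho\sigma}W_{\mu\nu}\cdot u_\rho\,\zeta_\sigma$. The operators $L_{11},L_{12},L_{13}$ have been removed with the last equation in (\ref{eom}). The operators $L_{15},L_{16},L_{17}$ only renormalize $\lag_2$.

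The first two equations in (\ref{eom}) are equivalent to $\cD_\mu W_{\mu\nu}=2M_W^2R^2u_\nu$ and $\p_\mu B_{\mu\nu}=-2m_B^2R^2\zeta_\nu$. We multiply the former by $u_\nu$ and by $\zeta_\nu n$, the latter by $\zeta_\nu$, and integrate by parts. We also use
\begin{equation}\label{perp}
2\zeta_\nu F_{\mu\nu}\cdot(u_\mu\times n)=F_{\mu\nu}\cdot(u_\mu\times u_\nu)-F^3_{\mu\nu}\omega_{\mu\nu},
\end{equation}
which holds for any antisymmetric $F_{\mu\nu}$. The result is
\begin{equation}\label{three}
L_1=L_3-L_{16}-2R^2L_{15},\quad
L_8=-L_9+\tfrac12L_{16}+R^2L_{15}+\frac{M_W^2}{2m_B^2}R^2L_0,\quad
R^2L_0=L_1+L_2+L_{17}.
\end{equation}
For $R=1$ the first two relations are those of Ref.~\cite{NS}, and the third is the bosonic part of Eq.~(24) of Ref.~\cite{GST}.

The third relation was not used in Ref.~\cite{NS}, because of its effect on the source terms. It is, however, generated by the local and gauge-covariant substitution $B_\mu\to B_\mu+\epsilon\zeta_\mu$. This changes the interpolating fields and leaves the $S$ matrix unchanged. For physical quantities one can therefore remove $L_0$ as well as $L_1$ and $L_8$. The remaining constants are
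\begin{equation}\label{nine}
a_2',\ a_3',\ a_9',\ a_{14}',\qquad a_4',\ a_5',\ a_6',\ a_7',\ a_{10}' .
\end{equation}

This set is minimal. None of its operators is bilinear in the fields, so the parameters of $\lag_2$ are fixed by $M_W$, $M_Z$ and the electric charge. The cubic parts of $L_2$ and $L_9$ are two independent combinations of the magnetic couplings $\kappa_\gamma$ and $\kappa_Z$. By Eq.~(\ref{perp}), $L_9-L_3$ gives the coupling $g_1^Z$, and $L_{14}$ gives $g_5^Z$. These are independent structures of the on-shell vertices~\cite{HPZH}. A combination of the nine operators that leaves all amplitudes unchanged can thus contain only the last five. Those five produce the independent contractions of polarization vectors in the four-point amplitudes: two for $WWWW$, two for $WWZZ$ and one for $ZZZZ$. Their coefficients must therefore vanish as well.

\subsubsection{Order $p^6$}

For a field $w_\mu$ with one Lorentz and one isospin index, let $[w]_1=t_1\,u_\mu\cdot w_\mu$ and $[w]_2=S_{\mu\nu}u_\mu\cdot w_\nu$. Define
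\begin{equation}
\xi_\nu=V_{\mu\nu}\times u_\mu,\qquad z_\nu=t_1u_\nu-S_{\nu\mu}u_\mu,\qquad
q_\nu=u_\mu\times D_\mu u_\nu,\qquad r_\nu=u_\mu\times A_{\mu\nu}.
\end{equation}
We shall need the nineteen operators
\begin{gather}
Q_1=(\p_\mu t_1)^2,\quad Q_2=(\p_\alpha S_{\mu\nu})^2,\quad Q_3=\p_\mu S_{\alpha\beta}\;u_\alpha\cdot A_{\mu\beta},\quad
t_1^3,\quad t_1t_2,\quad t_3,\quad[\xi]_1,\quad[\xi]_2,\nonumber\\
F_1=t_1F_{\mu\nu}^2,\quad F_2=S_{\mu\nu}F_{\alpha\mu}\cdot F_{\alpha\nu},\quad F_3=(u_\alpha\cdot F_{\mu\nu})^2,\quad F_4=(u_\mu\cdot F_{\mu\nu})^2,\label{ops}\\
F_5=(u_\mu\cdot F_{\nu\alpha})(u_\nu\cdot F_{\mu\alpha})\quad(F=V,A),\qquad
\Theta=V_{\mu\nu}\cdot(A_{\mu\alpha}\times A_{\nu\alpha}).\nonumber
\end{gather}
Six further operators contain the currents: $J^2$, $J\cdot\xi$, $[J]_1$, $[J]_2$, $\tJ\cdot q$ and $\tJ\cdot r$. Operators of this type are familiar from chiral perturbation theory~\cite{BCE}. We do not assume that the list is complete; the calculation will show that it suffices. The other terms of order $p^6$ are the $L_i$ multiplied by $M_W^2$ or $m_B^2$.

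\subsection{On the inclusion of fermions}

If fermions are present, their currents appear on the right-hand sides of the first two equations in (\ref{eom}). Eliminating $J$, $\tJ$, $L_0$, $L_1$ or $L_8$ then generates fermionic operators. We therefore give the effective Lagrangian first in a form in which these two equations have not been used to eliminate operators. That form also holds with massless fermions. The subsequent reduction applies to the bosonic theory.

\section{The standard model}
\label{sec:sm}

\subsection{Tree level}

With the scalar field of length $vR$, the Lagrangian is
\begin{equation}\label{SM}
\lag=\frac{v^2}{2}\Big[(\p_\mu R)^2+R^2t_1+\frac{M^2}{4}(R^2-1)^2\Big]+\frac{W_{\mu\nu}^2}{4g^2}+\frac{B_{\mu\nu}^2}{4g'^2},
\end{equation}
where $M^2=2\lambda v^2$ is the squared bare Higgs boson mass. The equations of motion are (\ref{eom}) and
\begin{equation}\label{Reom}
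M^2(R^2-1)=2(\varepsilon-t_1),\qquad \varepsilon\equiv\frac{\Box R}{R}=-\frac{\Box t_1}{M^2}+O(p^6).
\end{equation}
Note that $\int\varepsilon=\int(\p_\mu R/R)^2=\int Q_1/M^4+O(p^8)$. Inserting the solution into Eq.~(\ref{SM}) gives
\begin{equation}\label{tree}
\lag^{\rm tree}=\lag_2+\frac{v^2}{8M^2}L_5+\frac{v^2}{2M^4}Q_1+O(p^8).
\end{equation}

\subsection{One-loop level}

We denote the radial and tangential fluctuations of the scalar field by $f$ and $\eta$. The radial and tangential components of its covariant derivative are then
\begin{equation}
\p_\mu(vR+f)-u_\mu\cdot\eta,\qquad (vR+f)u_\mu+D_\mu\eta .
\end{equation}
The gauge field fluctuations ${\cal W}\to{\cal W}+gw$ and $B\to B+g'b$ shift $u$ by $\chi^-/v$ and $\Gamma$ by $\chi^+/v$, where $\chi^\pm_\mu=M_Ww_\mu\pm m_Bnb_\mu$.

At a solution of the equations of motion the second variation $\widetilde D$ of the action has zero modes. They are generated by the operator $P$ of infinitesimal gauge transformations. The one-loop functional is~\cite{NS,Abelian}
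\begin{equation}\label{W1}
W=\int\lag+\tfrac12\ln\det(\widetilde D+PP^T)-\ln\det P^TP .
\end{equation}
In dimensional regularization it depends neither on the local parametrization of the fluctuations nor on the ultralocal metric that defines $P^T$. We evaluate it on solutions with prescribed incoming and outgoing waves, for which it generates the $S$ matrix~\cite{AFS}. External sources are then not needed.

The quadratic form of $PP^T$ is $(\cD_\mu w_\mu+M_WR\eta)^2+(\p_\mu b_\mu-m_BR\,n\cdot\eta)^2$. Expanding the action and using $D_\mu\chi^-_\mu=M_W\cD_\mu w_\mu-m_Bn\,\p_\mu b_\mu-u_\mu\times\chi^+_\mu$, we find for $\widetilde D+PP^T$ the form
\begin{align}
&f(-\Box+M^2+X)f+\eta\cdot\Delta\eta+4f\,u_\mu\cdot D_\mu\eta+2f\,(D_\mu u_\mu)\cdot\eta\nonumber\\
&\quad-w_\mu\cdot(\cD^2w_\mu+2W_{\mu\nu}\times w_\nu)-b_\mu\Box b_\mu+R^2(\chi^-_\mu)^2\nonumber\\
&\quad+4R\,[f\,u_\mu\cdot\chi^-_\mu+(\eta\times u_\mu)\cdot\chi^+_\mu]-4\,\p_\mu R\;\eta\cdot\chi^-_\mu ,\label{form}
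\end{align}
where
\begin{equation}\label{XY}
X=3\varepsilon-2t_1,\qquad \Delta=-D^2+Y,\qquad Y=Y_0+\varepsilon+R^2\m,\qquad Y_0=u_\mu u_\mu^T-t_1 .
\end{equation}
Note that $Y_0u_\mu=-z_\mu$.

\section{Matching}
\label{sec:match}

\subsection{Evaluating the matching relation}

The large-mass expansion of Eq.~(\ref{W1}) is the sum of a soft and a hard part~\cite{Regions}. In the soft part the Higgs propagator is expanded in $1/M^2$. We eliminate $f$ first. Its determinant is scaleless, and what remains is the second variation of the action (\ref{tree}). The term $PP^T$ is unaffected, since $f$ is gauge invariant. The soft part is therefore the one-loop functional of the effective theory, and it drops out of the matching relation.

In the hard part we eliminate the light fluctuations first. Their determinants are now scaleless, and so is $\ln\det P^TP$. The one-loop effective Lagrangian is thus given by
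\begin{equation}\label{hard}
\int\lag^{\rm loop}=\tfrac12{\rm Tr}\ln(-\Box+M^2+\X)\big|_{\rm hard},
\end{equation}
where $\X$ equals $X$ minus the exchange of light fields between two $f$ lines.

Three kinds of terms do not contribute up to order $p^6$.
\begin{enumerate}
\item By Eq.~(\ref{eom}), $D_\mu u_\mu$ is of order $p^4$. In a term of dimension four it must multiply an isovector Lorentz scalar of dimension two. The only one available is $D_\mu u_\mu$ itself, so the product is of order $p^8$. We set $D_\mu u_\mu=0$.
\item The last vertex in Eq.~(\ref{form}) is of order $p^4$. It is linked to the $f$ line by vertices of total order at least $p^3$.
\item Massless fermions do not couple to $f$ or $\eta$. Their fluctuations add to the gauge boson operator a term proportional to $g^2\bar\psi\psi$, which is of order $p^3$. This is inserted into gauge boson exchange, which starts at order $p^4$.
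\end{enumerate}

Since $f$ is real and neutral, $\X$ is a real symmetric operator without internal indices. Its Weyl symbol is even in the momentum $k$ and has the expansion $\X_2+\X_4/k^2+\X_6/k^4+\cdots$. Here $\X_j$ has dimension $j$ and depends on $x$ and on the direction of $k$.

Let $H=(k^2+M^2)^{-1}$ and
\begin{equation}
\kappa=\frac1{16\pi^2},\qquad I=\frac1{M^2}\int_kH=\kappa\ell,\qquad
\ell=\frac2{d-4}-\ln4\pi-\Gamma'(1)-1+\ln\frac{M^2}{\mu^2}.
\end{equation}
In the notation of Ref.~\cite{NS}, $I=2\Lambda_\varepsilon(M^2)$. A function $F$ of the dimension acts as $F(d)I=\kappa[F(4)\ell+2F'(4)]$. The required integrals are
\begin{equation}
\int_k\frac{H}{k^{2j}}=\frac{M^2I}{(-M^2)^j},\qquad \int_kH^2=-\frac{d-2}2I,\qquad
\int_k\Big(\frac{H^2}{k^2},\,H^3,\,k^2H^4\Big)=\frac{\kappa}{M^2}\Big(1,\,\frac12,\,\frac13\Big).
\end{equation}
We expand the logarithm in Eq.~(\ref{hard}) to third order. In the quadratic term the two propagators combine to $H(k+\frac p2)H(k-\frac p2)=H^2-\frac12p^2H^3+(k\cdot p)^2H^4+\cdots$. This gives
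\begin{align}
\lag^{\rm loop}={}&\frac I2\Big\langle M^2\X_2-\X_4+\frac{d-2}4\X_2^2\Big\rangle\nonumber\\
&+\frac1{M^2}\Big[\frac I2\av{\X_6}+\kappa\Big\langle\frac{\X_2^3}{12}-\frac{\X_2\X_4}2+\frac{(\p_\mu\X_2)^2}{16}-\frac{(\p_k\X_2)^2}{12}\Big\rangle\Big].\label{master}
\end{align}
An index $k$ denotes contraction with the unit vector along $k$, and $\av{\cdots}$ is the average over its directions. The average of $2j$ unit vectors is the sum over pairings divided by $d(d+2)\cdots(d+2j-2)$. The function $\X_6$ is needed only up to total derivatives.

\subsubsection{The symbols $\X_2$ and $\X_4$}

Goldstone boson exchange contributes $4\p_\mu u_\mu^T\Delta^{-1}u_\nu\p_\nu$ to $\X$. Acting on a plane wave, the propagator becomes
\begin{equation}\label{G}
\Delta^{-1}\to\sum_{j\ge0}\frac{(2ik\cdot D-\Delta)^j}{k^{2j+2}}.
\end{equation}
The left symbol obtained in this way is converted into the Weyl symbol by $\exp(\frac i2\p_x\cdot\p/\p k)$. The term of dimension three cancels in this step. Let $s_{\mu\nu}$ be the symmetric part of $D_\mu u_\nu$ and $y_\nu=\p_\mu S_{\mu\nu}$. Including the leading gauge boson exchange, we obtain
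\begin{align}
\X_2&=X-4S_{kk},\qquad \X_4=-4\beta-4R^2\,u\cdot\m u,\\
\beta&=4s_{kk}^2-(D_\mu u_k)^2-u_k\cdot Yu_k+\tfrac14\Box S_{kk}-\p_k^2S_{kk}+2\p_\mu(u_\mu\cdot s_{kk})+\tfrac14\p_\mu y_\mu-\p_ky_k .\label{beta}
\end{align}
Partial integration gives $D_\mu u_\nu\cdot D_\nu u_\mu=N-\cV$. The first line of Eq.~(\ref{master}) is then $\kappa$ times
\begin{align}
&\tfrac\ell2M^2X+(\tfrac14-\tfrac\ell2)M^2t_1+\tfrac{\ell+1}4X^2-(\tfrac\ell2+\tfrac14)Xt_1-(\tfrac\ell2-\tfrac14)\,u\cdot Yu+2\ell R^2u\cdot\m u\nonumber\\
&\quad-(\tfrac\ell{12}+\tfrac1{72})A_{\mu\nu}^2+(\tfrac\ell6-\tfrac{11}{36})(N-\cV)+(\tfrac\ell6+\tfrac1{36})(t_1^2+2t_2).\label{low}
\end{align}
For $\varepsilon=0$ and $R=1$ this replaces $v^2$ in $\lag_2$ by
\begin{equation}\label{vb}
v_b^2=v^2+\kappa M^2(\tfrac12-3\ell)
\end{equation}
and yields the constants $a_i^{(4)}$ of Table~\ref{tab:a}. Both agree with Refs.~\cite{NS,Matching4}.

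From now on terms of order $p^6$ are quoted in units of $\kappa/M^2$. By Eq.~(\ref{Reom}), the dependence of Eq.~(\ref{low}) on $\varepsilon$ and $R$ contributes
\begin{equation}\label{LR}
\lag_R=-\tfrac72(\ell+1)Q_1-(3\ell+\tfrac12)[\m u]_1 .
\end{equation}

\subsubsection{Goldstone boson exchange in $\X_6$}

The terms of dimension four in Eq.~(\ref{G}) give, after partial integration,
\begin{equation}\label{X6}
\X_6^G=-4\big[(\Delta u_k)^2+8D_k^2u_k\cdot\Delta u_k-4D_ku_k\cdot\Delta D_ku_k+16(D_k^2u_k)^2\big].
\end{equation}
We introduce
\begin{equation}
j_\nu=D_\mu A_{\mu\nu}=J_\nu+\xi_\nu,\qquad h_\nu=\Omega_{\mu\nu}u_\mu=\xi_\nu-z_\nu,
\end{equation}
so that $D^2u=j+h$. The terms that contain $Y$ can be averaged directly:
\begin{equation}\label{LY}
\lag_Y=-\tfrac12(\ell-\tfrac12)(Yu)^2+\tfrac13(\ell-\tfrac56)\big[(j-h)\cdot Yu+2s\cdot Ys\big]+\tfrac13(j+h)\cdot Yu .
\end{equation}
The terms without $Y$ are evaluated in Appendix~\ref{app:red}, with the result
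\begin{equation}\label{LD}
\lag_D=-\tfrac1{12}(\ell-\tfrac{13}{12}){\cal P}-\tfrac1{24}{\cal Q}.
\end{equation}
The combinations ${\cal P}$ and ${\cal Q}$ are defined in Eq.~(\ref{PQ}).

\subsubsection{Gauge boson exchange in $\X_6$}

A second gauge boson exchange would be of order $p^8$. It is thus enough to join the currents $2M_W(fu_\mu+\eta\times u_\mu)$ and $-2m_B\,n\cdot(fu_\mu-\eta\times u_\mu)$ by one propagator, with $\eta=2\Delta^{-1}u_\nu\p_\nu f$. For a plane wave $f$,
\begin{equation}
\eta=\big(2iu_k/|k|-4s_{kk}/k^2+\cdots\big)f .
\end{equation}
The second term drops out after averaging, because $s$ is traceless.

The propagator of $w$ has the expansion (\ref{G}) with $D\to\cD$ and $\Delta\to-\cD^2-2W_{\mu\nu}\times{}$. Apart from a factor $-4M_W^2$, it gives three contributions to $\av{\X_6}$:
\begin{itemize}
\item the two direct vertices give $-\frac{d-4}{d}(\cD_\mu u_\nu)^2-2(\cV+\cA)$;
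\item the interference with $\eta\times u$ gives $\frac8d\,\cD_\mu u_\nu\cdot(u_\mu\times u_\nu)=\frac4d(\cA+2N)$;
\item the square of $\eta\times u$ gives $\frac4dN$.
\end{itemize}
For $b$ the factor is $-4m_B^2$, and the corresponding terms are $-\frac{d-4}{2d}\zeta_{\mu\nu}^2$, $-\frac4d\zeta_{\mu\nu}\omega_{\mu\nu}$ and $\frac4d\omega_{\mu\nu}^2$. The mass term $(\chi^-)^2$ adds $4(\m u)^2$. With $(\cD_\mu u_\nu)^2=\frac12A_{\mu\nu}^2-\cV+\cA+2N$ the sum is
\begin{align}
\lag_V={}&2\ell(\m u)^2+M_W^2\big[\tfrac12A_{\mu\nu}^2-\cV+\cA+2N+4\ell(\cV+\cA)-(2\ell-1)(\cA+3N)\big]\nonumber\\
&+m_B^2\big[\tfrac12\zeta_{\mu\nu}^2-(2\ell-1)(\omega_{\mu\nu}-\zeta_{\mu\nu})\omega_{\mu\nu}\big].\label{LV}
\end{align}

\subsubsection{Terms nonlinear in the symbol}

The remaining terms in Eq.~(\ref{master}) are finite. Averaging in four dimensions, with $\p_\mu y_\mu=\frac12\Box t_1-\frac12A_{\mu\nu}^2-u\cdot j$, we find
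\begin{align}
\lag_N={}&\tfrac1{12}X^3+\tfrac1{24}(\p_\mu X)^2-\tfrac14X^2t_1+\tfrac16X(t_1^2+2t_2)-\tfrac1{36}(t_1^3+6t_1t_2+8t_3)\nonumber\\
&+X\big[\tfrac1{18}u\cdot j-\tfrac16u\cdot h-\tfrac1{18}A_{\mu\nu}^2+\tfrac19\Box t_1-\tfrac12u\cdot Yu\big]\nonumber\\
&+\tfrac13[Yu]_1+\tfrac23[Yu]_2+2(X-t_1)\,u\cdot\m u+\lag_S.\label{LN}
\end{align}
The last term collects the contributions with four factors of $u$ and two derivatives. According to Appendix~\ref{app:red},
\begin{equation}\label{LS}
\lag_S=\tfrac{19}{144}Q_1-\tfrac{13}{72}Q_2+\tfrac5{24}A_1-\tfrac13A_2+\tfrac5{18}A_4+\tfrac14[j]_1-\tfrac23[j-h]_2 .
\end{equation}

\subsection{The bare effective Lagrangian}

The one-loop Lagrangian of order $p^6$ is the sum of Eqs.~(\ref{LR}), (\ref{LY}), (\ref{LD}), (\ref{LV}) and (\ref{LN}), with $X=-2t_1$ and $Y=Y_0+\m$. We write it as
\begin{equation}\label{L6}
\lag_6^{\rm loop}=\frac\kappa{M^2}\Big(\sum_{\cal O}c_{\cal O}\,{\cal O}+\lag_\m\Big).
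\end{equation}
The part that is independent of the gauge boson masses is
\begin{equation}\label{sum}
\sum_{\cal O}c_{\cal O}{\cal O}=-\tfrac1{12}(\ell-\tfrac{13}{12}){\cal P}-\tfrac1{24}{\cal Q}+\tfrac13(\ell-\tfrac56){\cal R}+{\cal S}-\tfrac12(\ell-\tfrac12)z^2-\tfrac72(\ell+1)Q_1 .
\end{equation}
Here ${\cal R}=(h-j)\cdot z+2s\cdot Y_0s$, ${\cal S}=\lag_N|_{\m=0}-\frac13(j+h)\cdot z$, and $z^2=t_1^3-2t_1t_2+t_3$. Table~\ref{tab:c} gives the decomposition of each term and the resulting coefficients.

\begin{table}[t]
\caption{Decomposition of the terms in Eq.~(\ref{sum}) and the bare coefficients $c_{\cal O}$.}
\label{tab:c}
\begin{ruledtabular}
\begin{tabular}{cccccc}
${\cal O}$&${\cal P}$&${\cal Q}$&${\cal R}$&${\cal S}$&$c_{\cal O}$\\ \hline
$Q_1$&$1/2$&$-1/2$&$3/4$&$25/48$&$-79\ell/24-899/288$\\
$Q_2$&$1$&$-1$&$3/2$&$-13/72$&$5\ell/12-67/144$\\
$Q_3$&$-16$&$8$&$-4$&$0$&$-2/3$\\
$t_1^3$&$2$&$-5$&$-3$&$-121/36$&$-5\ell/3-17/9$\\
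$t_1t_2$&$-8$&$6$&$4$&$-7/6$&$3\ell-15/4$\\
$t_3$&$6$&$-1$&$-1$&$13/9$&$-4\ell/3+23/9$\\
$[\xi]_1$&$-2$&$14$&$3$&$-7/36$&$7\ell/6-43/24$\\
$[\xi]_2$&$0$&$0$&$0$&$2/3$&$2/3$\\
$V_1$&$-1$&$-3$&$0$&$0$&$\ell/12+5/144$\\
$V_2$&$4$&$-12$&$0$&$0$&$-\ell/3+31/36$\\
$V_3$&$1$&$3$&$0$&$0$&$-\ell/12-5/144$\\
$V_4$&$-2$&$2$&$0$&$0$&$\ell/6-19/72$\\
$V_5$&$-2$&$10$&$0$&$0$&$\ell/6-43/72$\\
$A_1$&$1$&$-1$&$0$&$23/72$&$-\ell/12+65/144$\\
$A_2$&$-8$&$0$&$0$&$-1/3$&$2\ell/3-19/18$\\
$A_3$&$3$&$-1$&$1$&$0$&$\ell/12+5/144$\\
$A_4$&$2$&$0$&$-1$&$5/18$&$-\ell/2+53/72$\\
$A_5$&$6$&$0$&$1$&$0$&$-\ell/6+19/72$\\
$\Theta$&$0$&$-2$&$0$&$0$&$1/12$\\ \hline
$J^2$&$0$&$1$&$0$&$0$&$-1/24$\\
$J\cdot\xi$&$0$&$-4$&$0$&$0$&$1/6$\\
$[J]_1$&$2$&$4$&$0$&$-7/36$&$-\ell/6-13/72$\\
$[J]_2$&$-8$&$-2$&$1$&$-1/3$&$\ell-5/4$\\
$\tJ\cdot q$&$4$&$-4$&$0$&$0$&$-\ell/3+19/36$\\
$\tJ\cdot r$&$0$&$4$&$0$&$0$&$-1/6$
\end{tabular}
\end{ruledtabular}
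\end{table}

For the mass-dependent part we use $s\cdot\m s=M_W^2(\frac14A_{\mu\nu}^2+N-\cV)+\frac14m_B^2\zeta_{\mu\nu}^2$ and obtain
\begin{align}
\lag_\m={}&(\tfrac32\ell+\tfrac14)(\m u)^2+(\tfrac13\ell+\tfrac1{18})J\cdot\m u+\tfrac23\xi\cdot\m u-(\tfrac53\ell+\tfrac{113}{18})[\m u]_1-(\tfrac43\ell-\tfrac{16}9)[\m u]_2\nonumber\\
&+M_W^2\big[(\tfrac16\ell+\tfrac{13}{36})A_{\mu\nu}^2+(\tfrac{10}3\ell-\tfrac49)\cV+2(\ell+1)\cA-(\tfrac{16}3\ell-\tfrac{40}9)N\big]\nonumber\\
&+m_B^2\big[(\tfrac16\ell+\tfrac{13}{36})\zeta_{\mu\nu}^2-(2\ell-1)(\omega_{\mu\nu}-\zeta_{\mu\nu})\omega_{\mu\nu}\big].\label{Lm}
\end{align}
Equations~(\ref{tree}), (\ref{L6}) and (\ref{Lm}), together with Table~\ref{tab:c}, are the complete result at order $p^6$. They hold with or without massless fermions.

In the bosonic theory we now set $J=\m u$ and $\tJ=\widetilde\m u$. Let $\Pi=\cA-A^3_{\mu\nu}\omega_{\mu\nu}$. Equations~(\ref{structure}) and (\ref{perp}) give
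\begin{gather}
u\cdot\xi=\cV,\qquad u\cdot r=2u\cdot q=-\cA,\qquad \zeta_\mu\xi^3_\mu=-\zeta_\mu r^3_\mu=\tfrac12\Pi,\nonumber\\
\zeta_\mu q^3_\mu=-\tfrac12\zeta_{\mu\nu}\omega_{\mu\nu}+\tfrac18(L_7-L_6).
\end{gather}
The last six rows of Table~\ref{tab:c} then combine with $\lag_\m$ into $(\frac{11}6\ell+\frac{19}{72})(\m u)^2+M_W^2\lag_W+m_B^2\lag_B$, where
\begin{align}
\lag_W={}&(\tfrac16\ell+\tfrac{13}{36})A_{\mu\nu}^2+(\tfrac{10}3\ell+\tfrac7{18})\cV+(\tfrac{13}6\ell+\tfrac{137}{72})\cA-(\tfrac{43}6\ell+\tfrac{145}{72})t_1^2+(5\ell-\tfrac{47}{12})t_2,\label{LW}\\
\lag_B={}&(\tfrac16\ell+\tfrac{13}{36})(A^3_{\mu\nu})^2+(\tfrac76\ell-\tfrac{157}{72})A^3_{\mu\nu}\omega_{\mu\nu}-(5\ell-\tfrac{47}{12})\omega_{\mu\nu}^2+\tfrac13\Pi-(\tfrac{13}6\ell+\tfrac{427}{72})t_1\zeta_\mu^2 .
\end{align}
All of these terms are combinations of the $L_i$:
\begin{gather}
A_{\mu\nu}^2=L_1+\tfrac12(L_{16}+L_{17}),\quad (A^3_{\mu\nu})^2=L_1+L_8+\tfrac12L_{17},\quad
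\cV=\tfrac14(L_2-L_3),\quad \cA=-\tfrac14(L_2+L_3),\nonumber\\
A^3_{\mu\nu}\omega_{\mu\nu}=-\tfrac14(L_2+L_9),\quad \Pi=\tfrac14(L_9-L_3),\quad \omega_{\mu\nu}^2=\tfrac14(L_4-L_5-L_6+L_7).
\end{gather}
With $x_W=M_W^2/M^2$ and $x_B=m_B^2/M^2$, the bare constants are
\begin{equation}\label{ai}
a_i=\delta_{i5}\frac{v^2}{8M^2}+\kappa\big(a_i^{(4)}+x_Wa_i^W+x_Ba_i^B\big).
\end{equation}
The coefficients are listed in Table~\ref{tab:a}.

\begin{table}[t]
\caption{The bare constants of Eq.~(\ref{ai}). The column $a_i^{(4)}$ is the known result; the last two columns are of order $p^6$. The constants $a_{10}$ and $a_{14}$ vanish.}
\label{tab:a}
\begin{ruledtabular}
\begin{tabular}{cccc}
$i$&$a_i^{(4)}$&$a_i^W$&$a_i^B$\\ \hline
0&$-3\ell/8-1/16$&$-11\ell/12-19/144$&$-11\ell/24-19/288$\\
1&$-\ell/12-1/72$&$\ell/6+13/36$&$\ell/6+13/36$\\
2&$-\ell/24+11/144$&$7\ell/24-109/288$&$-7\ell/24+157/288$\\
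3&$\ell/24-11/144$&$-11\ell/8-55/96$&$-1/12$\\
4&$\ell/12-11/72$&$-5\ell/4+47/48$&$-5\ell/4+47/48$\\
5&$-17\ell/24-35/144$&$43\ell/24+145/288$&$5\ell/4-47/48$\\
6&$0$&$0$&$5\ell/4-47/48$\\
7&$0$&$0$&$-47\ell/48+991/576$\\
8&$0$&$0$&$\ell/6+13/36$\\
9&$0$&$0$&$-7\ell/24+181/288$\\
15&$3\ell/4+1/8$&$11\ell/12+19/144$&$0$\\
16&$-\ell/24-1/144$&$\ell/12+13/72$&$0$\\
17&$-\ell/24-1/144$&$\ell/12+13/72$&$\ell/12+13/72$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Renormalization}
\label{sec:ren}

\subsection{The physical Higgs boson mass}

Since $a_5$ has a tree-level part, we need the Higgs boson mass one order beyond the expression in Ref.~\cite{NS}. We set $u=0$ in Eq.~(\ref{form}) and let $m_i$ run over $M_W,M_W,M_Z$. With $\rho=R^2-1$, the squared masses of the fluctuations are $M^2+\frac32M^2\rho$ for $f$, $m_i^2+(\frac12M^2+m_i^2)\rho$ for $\eta$, and $m_i^2R^2$ for the gauge fields and for $P^TP$. The last vertex in Eq.~(\ref{form}) now contributes. Expanding to second order in $R-1$ and including the tadpole shift gives
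\begin{equation}
v^2(M_H^2-M^2)=-3M^2I_1(M)-\tfrac92M^4I_2(M)-\sum_i\big[M^2I_1(m_i)+(\tfrac12M^4-2M^2m_i^2)I_2(m_i)\big],
\end{equation}
up to terms with $m_i^4$. Here $M_H^2$ is the real part of the pole position. The tadpole integral is $I_1(m)=\kappa m^2[\ell+\ln(m^2/M^2)]$. The real parts of the on-shell bubble integrals are
\begin{equation}
I_2(M)=\kappa\Big(1-\ell-\frac\pi{\sqrt3}\Big),\qquad
I_2(m_i)=\kappa\Big[1-\ell+\frac{2m_i^2}{M^2}\Big(1+\ln\frac{M^2}{m_i^2}\Big)+\cdots\Big].
\end{equation}
The logarithms of the light masses cancel, and
\begin{equation}\label{MH}
M_H^2=M^2\Big\{1+\frac{\kappa M^2}{v^2}\Big[3\ell-6+\frac{3\sqrt3\pi}2+(1-3\ell)(3x_W+x_B)\Big]\Big\}.
\end{equation}
The leading term agrees with Ref.~\cite{NS}. The poles match the renormalization of the mass parameter given there.

\subsection{The effective Lagrangian}

We finally remove $L_0$, $L_1$ and $L_8$ by Eq.~(\ref{three}). Their coefficients are one-loop quantities, so terms of second order in the field redefinition belong to two loops. The factor $R^2=1-2t_1/M^2$ must be kept, however. It gives $R^2L_{15}=L_{15}+x_WL_5$ and $R^2L_0=L_0-x_BL_7$. With $\alpha=a_0+x_Wa_8/(2x_B)$ and $\gamma=a_8-2(a_1+\alpha)$, one finds
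\begin{equation}
a_2'=a_2+\alpha,\quad a_3'=a_3+a_1+\alpha,\quad a_5'=a_5+x_W\gamma,\quad a_7'=a_7+x_B\alpha,\quad a_9'=a_9-a_8,
\end{equation}
while $a_4$ and $a_6$ are unchanged. The parameters of $\lag_2$ become
\begin{equation}
\bar v^2=v_b^2+4M_W^2(a_{15}+\gamma),\qquad
\bar g^{-2}=g^{-2}+2a_{16}+\gamma,\qquad
\bar g'^{-2}=g'^{-2}+2(a_{17}+\alpha).
\end{equation}
We express the tree-level terms through $\bar v$ and $M_H$, using Eqs.~(\ref{vb}) and (\ref{MH}). Up to order $p^6$ and one loop, the result for the bosonic theory is
\begin{equation}\label{final}
\lag_{\rm eff}=\frac{\bar v^2}2t_1+\frac{W_{\mu\nu}^2}{4\bar g^2}+\frac{B_{\mu\nu}^2}{4\bar g'^2}+\sum_ia_i'L_i+\frac{\bar v^2}{2M_H^4}Q_1+\frac{\kappa}{M_H^2}\sum_{\cal O}c'_{\cal O}{\cal O}.
\end{equation}
The last sum runs over the nineteen operators (\ref{ops}). Their coefficients are those of Table~\ref{tab:c}, except for
\begin{equation}
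c'_{Q_1}=\tfrac{29}{24}\ell-\tfrac{2699}{288}+\tfrac{3\sqrt3\pi}2 .
\end{equation}
The nine constants (\ref{nine}) are
\begin{align}
a_2'&=\kappa\big[-\tfrac5{12}\ell+\tfrac1{72}-x_W(\tfrac{13}{24}\ell+\tfrac{95}{288})-x_B(\tfrac34\ell-\tfrac{23}{48})\big],\nonumber\\
a_3'&=\kappa\big[-\tfrac5{12}\ell-\tfrac{11}{72}-x_W(\tfrac{49}{24}\ell+\tfrac{47}{288})-x_B(\tfrac7{24}\ell-\tfrac{61}{288})\big],\nonumber\\
a_4'&=\kappa\big[\tfrac1{12}\ell-\tfrac{11}{72}-(x_W+x_B)(\tfrac54\ell-\tfrac{47}{48})\big],\nonumber\\
a_5'&=\frac{\bar v^2}{8M_H^2}+\kappa\big[\tfrac1{24}\ell-\tfrac{19}{18}+\tfrac{3\sqrt3\pi}{16}+x_W(\tfrac34\ell+\tfrac{257}{288})+x_B(\tfrac78\ell-\tfrac{41}{48})\big],\nonumber\\
a_6'&=\kappa\,x_B(\tfrac54\ell-\tfrac{47}{48}),\nonumber\\
a_7'&=-\kappa\,x_B(\tfrac{65}{48}\ell-\tfrac{955}{576}),\nonumber\\
a_9'&=-\kappa\,x_B(\tfrac{11}{24}\ell-\tfrac{77}{288}),\nonumber\\
a_{10}'&=a_{14}'=0 .\label{result}
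\end{align}
At this accuracy one may use physical masses in $x_W=M_W^2/M_H^2$, in $x_B=(M_Z^2-M_W^2)/M_H^2$ and in $\ell$.

\subsection{Discussion}

Equations~(\ref{final})--(\ref{result}) determine every bosonic $S$-matrix element of the standard model at one loop, up to and including order $p^6$. One adds the tree graphs of $\lag_{\rm eff}$ and the one-loop graphs with tree-level vertices, of which at most one is $L_5$. The parameters $\bar v,\bar g,\bar g'$ are bare parameters of the effective theory. They are to be traded for $M_W$, $M_Z$ and the electric charge in the same calculation. The poles in $\ell$ then cancel against those of the loop graphs. The renormalized constants follow from the replacement $\ell\to\ln(M_H^2/\mu^2)$.

The terms proportional to $x_W$ and $x_B$ have no counterpart in the ungauged model, so the agreement noted in Ref.~\cite{NS} does not extend to order $p^6$. In particular, $a_6'$, $a_7'$ and $a_9'$ vanish at order $p^4$ and first appear here. They are proportional to $M_Z^2-M_W^2$, as custodial symmetry requires. The constant $a_{10}'$ stays zero because no term with four factors of $\zeta_\mu$ and no derivative is generated. As usual, the division between these corrections and the operators of dimension six refers to a given list, here Eq.~(\ref{ops}).

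The derivation of Table~\ref{tab:c} used only the first two relations in Eq.~(\ref{structure}) and the Bianchi identity. It did not use that $V_{\mu\nu}-A_{\mu\nu}$ points along $n$. All twenty-five rows therefore also give the one-loop Lagrangian of order $p^6$ for the $O(4)$ linear sigma model in the chiral limit, with arbitrary external vector and axial fields. This extends the corresponding results of Ref.~\cite{LSM} by one order.

\section{Summary and Discussion}
\label{sec:sum}

We have returned to the two questions studied in Ref.~\cite{NS}. The bosonic electroweak chiral Lagrangian has exactly nine physical CP-even constants at order $p^4$, one fewer than found there. This follows from the identities of Ref.~\cite{GST} and the independence of the on-shell vertices.

Our main result is the one-loop effective Lagrangian for a heavy Higgs boson at order $p^6$. It is given in Eqs.~(\ref{L6}) and (\ref{Lm}) and Table~\ref{tab:c} in a form that also applies with massless fermions, and in Eqs.~(\ref{final})--(\ref{result}) in reduced form. It contains the first corrections from gauge-boson loops to the triple and quartic couplings in $\lag_4$. The analytic checks in Appendix~\ref{app:check} test both the logarithms and the finite parts.

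Some limitations should be noted. We have not determined the terms of order $p^6$ that contain the external sources of Ref.~\cite{NS}; they do not affect the $S$ matrix. Yukawa couplings have been omitted. Finally, two-loop corrections are of relative order $M_H^2/(4\pi v)^2$, whereas the terms found here are of relative order $p^2/M_H^2$. Which of the two is larger depends on the energy and on the Higgs boson mass.

\appendix

\section{Reduction of the terms of order $p^6$}
\label{app:red}

Throughout this Appendix $D_\mu u_\mu=0$, and total derivatives are dropped. No identity special to four dimensions is used in the reduction of the operators.

\subsection{The terms ${\cal P}$ and ${\cal Q}$}

Let $U_{\alpha\beta}=D_\alpha u_\beta$ and $T_{\alpha\beta\gamma}=D_\alpha D_\beta u_\gamma$. The three traces of $T$ are $D^2u$, $h$ and zero. For $Y=0$, the average of the bracket in Eq.~(\ref{X6}), multiplied by $d(d+2)(d+4)$, is
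\begin{align}
{\cal B}={}&(d+2)(d+4)(D^2u)^2-8(d+4)D^2u\cdot(D^2u+h)-4(d+4)T_{\alpha\beta\gamma}\cdot(T_{\alpha\beta\gamma}+T_{\alpha\gamma\beta})\nonumber\\
&+16(D^2u+h)^2+16\sum_\pi T_{\alpha\beta\gamma}\cdot T_{\pi(\alpha\beta\gamma)},
\end{align}
where $\pi$ runs over the six permutations. Define
\begin{gather}
O_1=(\Omega_{\alpha\beta}u_\gamma)^2,\qquad O_2=(\Omega_{\alpha\gamma}u_\beta)\cdot(\Omega_{\beta\gamma}u_\alpha),\qquad \Phi=A_{\alpha\gamma}\cdot\Omega_{\alpha\beta}A_{\beta\gamma},\nonumber\\
K_1=u_\gamma\cdot(D_\alpha\Omega_{\alpha\beta})U_{\beta\gamma},\qquad K_2=u_\gamma\cdot(D_\alpha\Omega_{\alpha\beta})U_{\gamma\beta}.
\end{gather}
Then
\begin{align}
E_1&\equiv U_{\alpha\gamma}\cdot\Omega_{\alpha\beta}U_{\beta\gamma}=\tfrac12O_1-K_1,\nonumber\\
E_3&\equiv U_{\gamma\alpha}\cdot\Omega_{\alpha\beta}U_{\gamma\beta}=j\cdot h+O_2-K_2,\nonumber\\
E_2&\equiv U_{\alpha\gamma}\cdot\Omega_{\alpha\beta}U_{\gamma\beta}=\tfrac12(E_1+E_3-\Phi).
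\end{align}
The first line is one partial integration, and the third is algebraic. For the second, move $D^2$ off $\Omega$ in $u_\alpha\cdot(D^2\Omega_{\alpha\beta})u_\beta$ and compare with the consequence of the Bianchi identity,
\begin{equation}
D^2\Omega_{\alpha\beta}=D_\alpha D_\gamma\Omega_{\gamma\beta}-D_\beta D_\gamma\Omega_{\gamma\alpha}+2[\Omega_{\gamma\alpha},\Omega_{\gamma\beta}].
\end{equation}
Any two fields obey $D_\alpha F_\beta\cdot D_\beta G_\alpha=D_\alpha F_\alpha\cdot D_\beta G_\beta+F_\alpha\cdot\Omega_{\alpha\beta}G_\beta$. The contractions of $T_{\alpha\beta\gamma}$ with its permutations are therefore
\begin{align}
\beta\alpha\gamma:&\ \ (D^2u)^2+E_1,& \alpha\beta\gamma:&\ \ (D^2u)^2+E_1+\tfrac12O_1,& \gamma\beta\alpha:&\ \ h^2+E_3,\nonumber\\
\beta\gamma\alpha,\ \gamma\alpha\beta:&\ \ h\cdot D^2u+E_2,& \alpha\gamma\beta:&\ \ h\cdot D^2u+2E_2+K_2 .&&
\end{align}
Their insertion gives ${\cal B}=8{\cal P}+2(d-4){\cal Q}+(d-4)^2(D^2u)^2$, with
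\begin{equation}\label{PQ}
{\cal P}=2h^2-4K_2-O_1+2O_2,\qquad
{\cal Q}=j^2-6j\cdot h-5h^2+4K_1+2\Phi-3O_1-2O_2 .
\end{equation}
Multiplication by $-2I/[d(d+2)(d+4)]$ yields Eq.~(\ref{LD}).

\subsection{Terms with four factors of $u$ and two derivatives}

From $y_\nu=\frac12\p_\nu t_1+u_\mu\cdot A_{\mu\nu}$ and partial integration one obtains
\begin{align}
y_\nu\p_\nu t_1&=\tfrac12Q_1+\tfrac12A_1+[j]_1,& y^2&=\tfrac14Q_1+\tfrac12A_1+A_4+[j]_1,\nonumber\\
t_1U_{\alpha\beta}^2&=-\tfrac12Q_1-[j+h]_1,& s^2&=U_{\alpha\beta}^2-\tfrac14A_{\alpha\beta}^2,\nonumber\\
S_{\mu\nu}U_{\alpha\mu}\cdot U_{\alpha\nu}&=-\tfrac12Q_2-[j+h]_2,& S_{\mu\nu}U_{\alpha\mu}\cdot A_{\alpha\nu}&=-Q_3-[j]_2 .
\end{align}
The tensor
\begin{equation}
c_{\mu\alpha\beta}\equiv u_\mu\cdot s_{\alpha\beta}=\tfrac12\big(\p_\alpha S_{\beta\mu}+\p_\beta S_{\alpha\mu}-\p_\mu S_{\alpha\beta}+u_\beta\cdot A_{\mu\alpha}+u_\alpha\cdot A_{\mu\beta}\big)
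\end{equation}
has the contractions
\begin{align}
c_{\mu\alpha\beta}\,\p_\mu S_{\alpha\beta}&=y^2-\tfrac12Q_2+Q_3,\nonumber\\
c_{\mu\alpha\beta}^2&=\tfrac34Q_2-\tfrac12y^2-2Q_3+\tfrac12(A_3+A_5),\nonumber\\
c_{\mu\alpha\beta}c_{\alpha\mu\beta}&=\tfrac12y^2-\tfrac14Q_2+Q_3-\tfrac14(A_3+A_5).
\end{align}
According to Eqs.~(\ref{master}) and (\ref{beta}),
\begin{align}
\lag_S=\big\langle&8S_{kk}(D_\mu u_k)^2-32S_{kk}s_{kk}^2+3(\p_\mu S_{kk})^2-\tfrac{28}3(\p_kS_{kk})^2\nonumber\\
&+16c_{\mu kk}\p_\mu S_{kk}-8y_k\p_kS_{kk}\big\rangle+\tfrac12y_\nu\p_\nu t_1 .
\end{align}
Averaging and using the relations above gives Eq.~(\ref{LS}). The same relations determine $s\cdot Y_0s=c_{\mu\alpha\beta}^2-t_1s^2$, which enters ${\cal R}$.

By Eq.~(\ref{structure}), $D_\alpha\Omega_{\alpha\beta}=(\tJ_\beta-q_\beta-r_\beta)\times{}$. Hence
\begin{equation}
K_1=q^2-r^2-\tJ\cdot(q-r),\qquad K_2=q^2+q\cdot r-\tJ\cdot q .
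\end{equation}
We write $q=\sigma+\frac12r$ with $\sigma_\nu=u_\mu\times s_{\mu\nu}$. Expanding the products of cross products gives
\begin{gather}
r^2=A_2-A_5,\qquad \sigma\cdot r=2Q_3+[j]_2+\tfrac12(A_2-A_3-A_5),\nonumber\\
\sigma^2=-\tfrac14Q_2-\tfrac12y^2-[h]_2+\tfrac14(A_2+A_3+A_5).
\end{gather}
The remaining relations are algebraic:
\begin{gather}
[z]_1=t_1^3-t_1t_2,\quad [z]_2=t_1t_2-t_3,\quad z\cdot w=[w]_1-[w]_2,\quad \xi^2=V_2-V_5,\quad \Phi=A_4-A_5-\Theta,\nonumber\\
O_1=V_1-V_3-4[\xi]_2+2[z]_2,\qquad O_2=V_2-V_4-2[\xi]_2+[z]_2 .
\end{gather}
With $j=J+\xi$ and $h=\xi-z$ these formulas give the columns of Table~\ref{tab:c}.

\section{Checks}
\label{app:check}

\subsection{Goldstone boson scattering}

We set $g=g'=0$ and $M=v=1$, and compute the hard part of the amplitude $A(s,t,u)$ from Feynman graphs in the linear parametrization. With an auxiliary field for the quartic coupling and $G=1/(1-s)$, the one-loop part in units of $\kappa$ is
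\begin{align}
&D(s,t)+D(s,u)-2C(t)-2C(u)-sG+G^2\big[\tfrac12(s+2)^2B(s)+3\ell s\big]\nonumber\\
&\qquad+2sG\,[C(s)+\bar C(s)]+4G\,[\bar C(s)+\ell].
\end{align}
Here $B$ is the Higgs bubble, $C$ and $\bar C$ are the triangles with one and two Higgs lines, and $D$ is the box. Their Feynman-parameter integrals give
\begin{align}
B&=-\ell-1+\tfrac s6+\tfrac{s^2}{60}+\tfrac{s^3}{420}+\cdots,\qquad
\bar C=1+\tfrac s{12}+\tfrac{s^2}{90}+\tfrac{s^3}{560}+\cdots,\nonumber\\
C&=\ell-\tfrac12(\ell-\tfrac12)s+\tfrac13(\ell-\tfrac56)s^2-\tfrac14(\ell-\tfrac{13}{12})s^3+\cdots,\nonumber\\
D\big|_{\rm cubic}&=\tfrac{s^3}{420}+\tfrac{s^2t}{60}-\tfrac13(\ell-\tfrac{13}6)st^2-(\ell-\tfrac43)t^3 .
\end{align}
The cubic terms add up to
\begin{equation}
-\big(\tfrac7{12}\ell+\tfrac{1043}{144}\big)s^3+\big(\tfrac5{12}\ell-\tfrac{67}{144}\big)s(t^2+u^2).
\end{equation}
The effective Lagrangian gives $(2c_{Q_1}+6\ell-1)s^3+c_{Q_2}s(t^2+u^2)$, where $6\ell-1$ comes from the factor $1/v_b^4$ in the tree-level term. The two expressions agree.

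\subsection{Static moments of the $W$ boson}

Write the magnetic moment as $(e/2M_W)(2+\delta\mu)$ and the quadrupole moment as $-(e/M_W^2)(1+\delta\mu+\delta Q)$. The graphs with a Higgs boson contribute~\cite{BGL}
\begin{equation}\label{BGL}
\delta\mu=\kappa g^2\int_0^1\!dt\,\frac{t^2[x_W(t^2-t+2)+\frac12(1-t)]}{x_Wt^2+1-t},\qquad
\delta Q=\frac{\kappa g^2}3\int_0^1\!dt\,\frac{x_Wt^3(1-t)}{x_Wt^2+1-t}.
\end{equation}
In the effective theory there are three contributions.
\begin{itemize}
\item The constants (\ref{result}) give $\delta\mu=g^2(a_2'-a_3'-a_9')=\kappa g^2[\frac16+x_W(\frac32\ell-\frac16)]$. The terms with $x_B$ cancel.
\item The operator $\Theta$ gives $\delta\mu=-\frac12\delta Q=-\frac1{24}\kappa g^2x_W$.
\item The $W$ loop with one vertex $L_5$ gives $\delta\mu=-\kappa g^2x_W[\frac32(\ell+\ln x_W)+2]$.
\end{itemize}
The poles cancel in the sum:
\begin{equation}
\delta\mu=\kappa g^2\big[\tfrac16-x_W\big(\tfrac32\ln x_W+\tfrac{53}{24}\big)\big],\qquad \delta Q=\tfrac1{12}\kappa g^2x_W .
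\end{equation}
This is the expansion of Eq.~(\ref{BGL}) to first order in $x_W$.

\subsection{A constant solution in the unitary gauge}

For $g'=0$ the constant field ${\cal W}_1=(a,0,0)$, ${\cal W}_2=(0,a,0)$ solves Eq.~(\ref{eom}) if $a^2=-M_W^2R^2$. The solution is complex, which does not matter for an algebraic check. We invert the Proca operator in this background, without any Goldstone field or term $PP^T$. With $c=(k_1^2+k_2^2)/k^2$ the exact symbol is
\begin{equation}
\X=-a^2(1+c)+\frac{a^4(1-c)}{k^2}+\frac{a^4\,[1-2a^2(1-c)/k^2]^2}{k^2-4a^2c-4a^4(1-c)/k^2}.
\end{equation}
Thus $\X_2=-a^2(1+c)$, $\X_4=a^4(2-c)$ and $\X_6=4a^6(2c-1)$. The second line of Eq.~(\ref{master}) gives $-\frac{11}{48}a^6$. Adding Eq.~(\ref{LR}), we obtain $48\ell-\frac{20}3$ in units of $(a/2)^6$.

On the same background, and in the same units, the first nineteen rows of Table~\ref{tab:c} give $8\ell-\frac{274}9$. The term $M_W^2\lag_W$ of Eq.~(\ref{LW}) gives $-\frac{56}3\ell+\frac{46}3$, and the term with $(\m u)^2$ gives $\frac{176}3\ell+\frac{76}9$. Their sum is again $48\ell-\frac{20}3$.

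\end{document}
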